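\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Commutant lifting in finite dimensions]{Commutant lifting and finite-dimensional unitary dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

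\begin{abstract}
A unitary $N$-dilation of a contractive matrix $A$ is a unitary matrix whose first $N$ powers compress to those of $A$. Levy and Shalit asked whether there is a commutant lifting theorem for such dilations. We show that $A$ has a finite-dimensional unitary $N$-dilation to which every commuting contraction lifts contractively if and only if the completely non-unitary part of $A$ has norm $r<1$. The dilation is explicit. For an $n\times n$ matrix and fixed $N$, its dimension is of order $n/\sqrt{1-r}$, and this order cannot be improved in general. When $r=1$, lifting is possible with a small loss in norm, and the least loss attainable in dimension $k$ is of exact order $k^{-3}$. The same exponent governs Nevanlinna--Pick interpolation by polynomials of bounded degree.
\end{abstract}
\maketitle

\section{Introduction}
Given a contraction $A$ on a Hilbert space $\cH$, the dilation theorem of Sz.-Nagy provides a unitary $U$ on a larger space such that $A^a=P_\cH U^a|_\cH$ for every $a\geq0$. The commutant lifting theorem of Sarason \cite{Sarason} and Sz.-Nagy and Foias \cite{SF} implies that {\em for every contraction $B$ commuting with $A$ there is a contraction $V$ commuting with $U$ such that
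\begin{align}\label{Lift}
A^aB^b=P_\cH U^aV^b|_\cH
\end{align}
for all $a,b\geq0$.} The order of the quantifiers is essential here. And\^o's theorem \cite{Ando} dilates one commuting pair at a time, whereas in commutant lifting $U$ is built from $A$ alone and serves the whole commutant.

Throughout this paper $\cH$ has finite dimension $n$, and $N$ is a positive integer. Even then, $U$ acts on an infinite-dimensional space unless $A$ is unitary. Egerv\'ary \cite{Egervary} showed that one can stay in finite dimensions by asking for $A^a=P_\cH U^a|_\cH$ only when $a\leq N$. Such a $U$ is called a {\em unitary $N$-dilation} of $A$. Levy and Shalit \cite{LS} developed this point of view and asked whether two classical theorems survive in it: And\^o's theorem (their Problem C) and the commutant lifting theorem (their Problem D).

McCarthy and Shalit \cite{MS} solved the first problem affirmatively. Their result was extended by Cohen \cite{Cohen}, and by Hartz and Lupini \cite{HL}, who proved a general finite-dimensional Arveson--Stinespring theorem. Applied to a pair $(A,B)$, these results give a unitary matrix $U$ that depends on $B$. Concerning Problem D, McCarthy and Shalit exhibited a $2\times2$ matrix for which lifting to one particular $1$-dilation fails, and they left open what form a lifting theorem should take \cite[Section 2.3]{MS}.

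We take Problem D with the classical order of quantifiers, and with the notion of lift used in \cite[Section 5]{LS}.
\begin{definition}
Let $U$ be a unitary $N$-dilation of $A$ on a finite-dimensional space $\cK$, and let $B$ commute with $A$. A {\em lift} of $B$ is an operator $V$ on $\cK$ that commutes with $U$ and satisfies \eqref{Lift} for $a+b\leq N$. The {\em lifting constant} $\lambda(U)\in[1,\infty]$ is the least $\lambda$ such that every contraction commuting with $A$ has a lift of norm at most $\lambda$. We say that $U$ has the {\em lifting property} if $\lambda(U)=1$.
\end{definition}
Recall that $A=A_u\oplus A_0$ on $\cH=\cH_u\oplus\cH_0$, where $A_u$ is unitary and the {\em completely non-unitary part} $A_0$ has spectral radius less than one. We set $\|A_0\|=0$ if $\cH_0=\{0\}$. The spectra of $A_u$ and $A_0$ are disjoint, so every $B$ commuting with $A$ has the form $B_u\oplus B_0$.

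Our first main result answers Problem D.
\begin{thm}\label{T:Main}
For a contraction $A$ on $\cH$, the following are equivalent:
\begin{enumerate}
\item[(i)] some finite-dimensional unitary $N$-dilation of $A$ has the lifting property;
\item[(ii)] $\|A_0\|<1$;
\item[(iii)] there is a unitary $U$ on a finite-dimensional space containing $\cH$ such that, for every contraction $B$ commuting with $A$, some unitary $V$ commuting with $U$ satisfies \eqref{Lift} for all $0\leq a,b\leq N$.
\end{enumerate}
\end{thm}
In particular, the answer does not depend on $N$. Egerv\'ary's dilation has dimension $n(N+1)$ whatever the norm of $A$. A dilation with the lifting property may have to be much larger, and the next result says by how much.
\begin{thm}\label{T:Size}
Let $0<r<1$. If $\|A_0\|\leq r$, then the unitary in Theorem \ref{T:Main}(iii) can be chosen on a space of dimension at most
$$
5n(N+1)\left(N+\sqrt{\frac{N}{1-r}}\right).
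$$
On the other hand, for each $n\geq2$ there is an $n\times n$ matrix of norm $r$ for which every unitary $N$-dilation with the lifting property has dimension at least $\lfloor n/2\rfloor/(2\sqrt{1-r})$.
\end{thm}
Thus the order $n/\sqrt{1-r}$ is optimal for each fixed $N$. We do not determine the optimal dependence on $N$.

What can be done when $\|A_0\|=1$? Let $\Lambda_k(A,N)$ be the infimum of $\lambda(U)$ over the unitary $N$-dilations of $A$ of dimension at most $k$. Our second main result shows that $\Lambda_k(A,N)$ still tends to one, with an exponent that is the same for all $A$ and $N$.
\begin{thm}\label{T:Rate}
Suppose that $\|A_0\|=1$. There are constants $c=c(A)>0$ and $C=C(A,N)$ such that, for all sufficiently large $k$,
$$
1+\frac{c}{k^3}\leq\Lambda_k(A,N)\leq1+\frac{C}{k^3}.
$$
\end{thm}
The dilation in Theorem \ref{T:Size} is constructed in Section \ref{S:Strict} by spreading the spectral measure of a dilation of $A_0/r$ over finitely many roots of unity. The lower bounds are proved in Section \ref{S:Obstruction}. They come from lifting the M\"obius transforms of a single matrix, since a contractive lift is determined on every vector at which $B$ attains the norm one. The upper bound in Theorem \ref{T:Rate} occupies Section \ref{S:Inner}. It starts from the rational inner function by which Agler and McCarthy \cite{AM} and Das and Sarkar \cite{DS} attach a distinguished variety to a commuting pair. We replace its Blaschke factors by polynomials, after which one quadrature rule serves all $B$. Section \ref{S:Examples} contains examples.

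We write $\bD$ for the open unit disk, $\bT$ for the unit circle, $\sigma$ for normalized arc length on $\bT$, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. For $\alpha\in\bD$ we put
$$
\varphi_\alpha(z)=\frac{z-\alpha}{1-\overline\alpha z}=-\alpha+(1-|\alpha|^2)\sum_{j\geq1}\overline\alpha^{\,j-1}z^j.
$$

\section{Positive trigonometric polynomials and strict contractions}\label{S:Strict}
This section constructs a dilation with the lifting property when $\|A_0\|<1$. We first record some elementary properties of the Jackson kernel, which will be needed again in Section \ref{S:Inner}. For an integer $\ell\geq1$, let $x_j=\max\{\ell-|j|,0\}$ and $S=\sum_jx_j^2=(2\ell^3+\ell)/3$. The kernel is
$$
F_\ell(z)=\frac1S\Big|\sum_{j\in\bZ}x_jz^j\Big|^2=\sum_{a\in\bZ}f(a)z^a\quad\text{for}\quad z\in\bT.
$$
It is non-negative and has degree $2\ell-2$. The sequence $f$ is even and $f(0)=1$.
\begin{lemma}\label{L:Jackson}
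With the notation above:
\begin{enumerate}
\item[(1)] $0\leq1-f(a)\leq3a^2/(2\ell^2)$ and $f(a-1)-f(a)\leq3a/\ell^2$ for $a\geq1$;
\item[(2)] $2f(a)\geq f(a-1)+f(a+1)$ for $0\leq a\leq2\ell/3$;
\item[(3)] $F_\ell(e^{it})\geq\ell/4$ for $|t|\leq1/\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
The differences $y_j=x_{j+1}-x_j$ equal $1$ for $-\ell\leq j<0$, equal $-1$ for $0\leq j<\ell$, and vanish otherwise. Moreover,
$$
2f(a)-f(a-1)-f(a+1)=\frac1S\sum_jy_jy_{j+a}.
$$
The last sum is $2\ell-3a$ when $0\leq a\leq\ell$, which proves (2). It never exceeds $2\ell$, so the left side is at most $3/\ell^2$. Since $f$ is even, summation gives $f(a-1)-f(a)\leq3(a-\frac12)/\ell^2$, and a second summation gives (1). For (3), note that $\sum_jx_j\cos jt\geq\ell^2/2$ when $|t|\leq1/\ell$, and that $S\leq\ell^3$.
\end{proof}
We next find a non-negative trigonometric polynomial of low degree whose first coefficients are those of the Poisson kernel. The proof uses P\'olya's observation that a convex sequence decreasing to zero is positive definite.
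\begin{lemma}\label{L:Kernel}
Let $0<r<1$, and let $\ell\geq2N$ be an integer with $\ell^2\geq5N/(1-r)$. There is a non-negative trigonometric polynomial $\kappa$ of degree at most $2\ell-2$, with real coefficients, such that
\begin{align}\label{Moments}
\widehat\kappa(a)=r^{|a|}\quad\text{for}\quad|a|\leq N.
\end{align}
\end{lemma}
\begin{proof}
By part (1) of Lemma \ref{L:Jackson}, $f(N)\geq5/8$. Put $\beta=r^N/f(N)$, and define $g(a)=r^a-\beta f(a)$ for $0\leq a\leq N$ and $g(a)=0$ for $a>N$. Then $g(N)=0$. Consider the second differences $\gamma_j=g(j-1)-2g(j)+g(j+1)$. For $1\leq j<N$ they are non-negative by part (2) of Lemma \ref{L:Jackson}. Also,
$$
\gamma_N=g(N-1)=r^N\left(\frac{1-r}{r}-\frac{f(N-1)-f(N)}{f(N)}\right)\geq r^N\left(1-r-\frac{24N}{5\ell^2}\right)\geq0.
$$
We have $g(a)=\sum_{j=1}^N\gamma_j\max\{j-a,0\}$ for all $a\geq0$. Therefore
$$
\kappa(z)=\beta F_\ell(z)+\sum_{j=1}^N\gamma_j|1+z+\cdots+z^{j-1}|^2
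$$
has the coefficients $\beta f(a)+g(|a|)$, and it has all the required properties.
\end{proof}
We use And\^o's theorem \cite{Ando} in the following form: for commuting contractions $T_1,T_2$ on $\cH$ there are commuting unitaries $Z,Y$ on a Hilbert space containing $\cH$ such that $T_1^aT_2^b=P_\cH Z^aY^b|_\cH$ for all $a,b\geq0$.
\begin{proposition}\label{P:Strict}
Suppose that $\|A\|\leq r$ with $0<r<1$. Let $\kappa$ be a non-negative trigonometric polynomial with real coefficients satisfying \eqref{Moments}, and let $m>N+\deg\kappa$. Then Theorem \ref{T:Main}(iii) holds on a space of dimension $mn(N+1)$.
\end{proposition}
\begin{proof}
Let $\zeta_1,\dots,\zeta_m$ be the $m$-th roots of unity, and put $p_j(\eta)=\kappa(\zeta_j\overline\eta)/m\geq0$ for $\eta\in\bT$. If $0\leq a\leq N$ and $|i|\leq\deg\kappa$, then $m$ divides $a+i$ only when $i=-a$. Hence
\begin{align}\label{Spread}
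\sum_{j=1}^m\zeta_j^ap_j(\eta)=r^a\eta^a\quad\text{for}\quad0\leq a\leq N.
\end{align}
Define
$$
W_j=\frac1m\Big(I+\sum_{i\geq1}\widehat\kappa(i)r^{-i}\big(\overline\zeta_j^{\,i}A^i+\zeta_j^iA^{*i}\big)\Big).
$$
If $Z$ is {\em any} unitary dilation of $A/r$, then $W_j=P_\cH p_j(Z)|_\cH$. Thus $W_j\geq0$, and $\sum_jW_j=I$ by \eqref{Spread}. Let $\cK$ be the direct sum of $m$ copies of $\cH^{N+1}$, and define
$$
U=\bigoplus_{j=1}^m\zeta_jI,\qquad Jh=(J_1h,\dots,J_mh),\qquad J_jh=(W_j^{1/2}h,0,\dots,0).
$$
We identify $\cH$ with its image under the isometry $J$. Neither $U$ nor $J$ involves $B$.

Now let $B$ be a contraction commuting with $A$, and let $(Z,Y)$ be an And\^o dilation of $(A/r,B)$. Put $X_j=p_j(Z)^{1/2}|_\cH$, so that $X_j^*X_j=W_j$, and let
$$
\cL_j=\operatorname{span}\{Y^bX_jh:0\leq b\leq N,\ h\in\cH\}.
$$
The operator $Y$ maps the span of these vectors with $b<N$ isometrically into $\cL_j$. Since $\cL_j$ is finite-dimensional, this map extends to a unitary $Y_j$ on $\cL_j$, and $Y_j^bX_j=Y^bX_j$ for $b\leq N$. Since $\dim\cL_j\leq n(N+1)$, the isometric map $X_jh\mapsto J_jh$ extends to an isometry $\iota_j:\cL_j\to\cH^{N+1}$. The operator
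$$
V_j=\iota_jY_j\iota_j^*+I-\iota_j\iota_j^*
$$
is unitary, and for $0\leq b\leq N$,
$$
J_j^*V_j^bJ_j=X_j^*Y^bX_j=P_\cH p_j(Z)Y^b|_\cH.
$$
The unitary $V=\bigoplus_jV_j$ commutes with $U$. By \eqref{Spread}, for $0\leq a,b\leq N$,
$$
J^*U^aV^bJ=\sum_{j=1}^m\zeta_j^aP_\cH p_j(Z)Y^b|_\cH=r^aP_\cH Z^aY^b|_\cH=A^aB^b.\qedhere
$$
\end{proof}
\begin{proof}[Proof of the upper bound in Theorem \ref{T:Size}]
Take the least $\ell$ allowed in Lemma \ref{L:Kernel}, and let $m=2\ell+N-1$. Then $m\leq5(N+\sqrt{N/(1-r)})$. Proposition \ref{P:Strict} handles $A_0$ in dimension $m(N+1)\dim\cH_0$.

For the unitary part, take the direct sum of $N+1$ copies of $A_u$. As a lift of $B_u$, take Egerv\'ary's unitary $N$-dilation of $B_u$ on $\cH_u^{N+1}$ (see \cite[Section 1.3]{MS}). Its block entries belong to the unital $C^*$-algebra generated by $B_u$, so they commute with $A_u$, and \eqref{Lift} holds for $0\leq a,b\leq N$. The direct sum of the two constructions has dimension at most $mn(N+1)$.
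\end{proof}
\begin{remark}
In particular, a commuting pair of contractions with $\|A\|\leq r<1$ has a commuting unitary $N$-dilation whose dimension is linear in $n$, for fixed $r$ and $N$. The bound given in \cite{MS} for general pairs is $n^2(n+1)(N+1)(N+2)/2+n$.
\end{remark}

\section{Obstructions to lifting -- proofs of Theorems \ref{T:Main} and \ref{T:Size}}\label{S:Obstruction}
The finiteness of the dimension enters through the following lemma. It says that the compressed powers of a small unitary matrix cannot decay quickly.
\begin{lemma}\label{L:Atoms}
Let $U$ be a unitary on a space $\cK$ of dimension $k$, let $X:\bC^q\to\cK$ be an isometry, and let $0<s<1$. Then
$$
\sum_{j\geq1}s^j\|X^*U^jX\|_2^2\geq\frac q2\left(\frac{q(1+s)}{k(1-s)}-1\right).
$$
\end{lemma}
\begin{proof}
Choose an orthonormal basis with $Uu_i=\zeta_iu_i$, and put $v_i=X^*u_i$. Then $X^*U^jX=\sum_i\zeta_i^jv_iv_i^*$ and $\sum_i\|v_i\|^2=q$. Keeping only the diagonal terms and using the Cauchy--Schwarz inequality, we obtain
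$$
\sum_{j\in\bZ}s^{|j|}\|X^*U^jX\|_2^2=\sum_{i,i'}\frac{1-s^2}{|1-s\zeta_i\overline{\zeta_{i'}}|^2}|\langle v_i,v_{i'}\rangle|^2\geq\frac{1+s}{1-s}\cdot\frac{q^2}{k}.
$$
The term $j=0$ equals $q$, and the terms $j$ and $-j$ are equal.
\end{proof}
Of the relations \eqref{Lift}, the next two results use only $P_\cH U|_\cH=A$ and $P_\cH V|_\cH=B$. The first is the lower bound in Theorem \ref{T:Rate}.
\begin{proposition}\label{P:Lower}
If $\|A_0\|=1$, then there is $c=c(A)>0$ such that $\lambda(U)\geq1+ck^{-3}$ for every unitary $N$-dilation $U$ of $A$ of dimension $k$.
\end{proposition}
\begin{proof}
Write $\lambda(U)=1+\epsilon$. We may assume that $\epsilon\leq1$. Choose a unit vector $x\in\cH_0$ with $\|Ax\|=1$. Since $P_\cH Ux=Ax$, we have $Ux=Ax$.

Fix $\alpha\in\bD$, and put $s=|\alpha|^2$. The operator $B=\varphi_\alpha(A)$ is a contraction commuting with $A$, so it has a lift $V$ with $\|V\|\leq1+\epsilon$. The vector $h=(I-\overline\alpha A)x=(I-\overline\alpha U)x$ satisfies $Bh=(U-\alpha I)x$. Hence $\|Bh\|=\|h\|\leq2$. The vector $e=Vh-Bh$ is orthogonal to $\cH$, so
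$$
\|e\|^2=\|Vh\|^2-\|h\|^2\leq12\epsilon.
$$
Since $V$ commutes with $U$,
$$
Vx=(I-\overline\alpha U)^{-1}Vh=\varphi_\alpha(U)x+(I-\overline\alpha U)^{-1}e.
$$
Take the inner product with $x$, and use $\langle Vx,x\rangle=\langle\varphi_\alpha(A)x,x\rangle$. With $\mu_j=\langle U^jx,x\rangle$ and $\nu_j=\langle A^jx,x\rangle$, this gives
$$
(1-s)^2\Big|\sum_{j\geq1}\overline\alpha^{\,j-1}(\mu_j-\nu_j)\Big|^2\leq12\epsilon\,\|(I-\alpha U^*)^{-1}x\|^2.
$$
The lift no longer appears in this inequality. Averaging over the circle $|\alpha|^2=s$, we find that
\begin{align}\label{Cubic}
(1-s)^3\sum_{j\geq1}s^{j-1}|\mu_j-\nu_j|^2\leq12\epsilon.
\end{align}
As $A_0$ has spectral radius less than one, $M=(\sum_{j\geq1}|\nu_j|^2)^{1/2}$ is finite. Put $L=2(M+1)^2+1$, and choose $1-s=1/(kL)$. Lemma \ref{L:Atoms} with $q=1$ gives
$$
\sum_{j\geq1}s^j|\mu_j|^2\geq\frac{L-1}{2}=(M+1)^2.
$$
By the triangle inequality, the sum in \eqref{Cubic} is at least one. Therefore $\epsilon\geq1/(12L^3k^3)$.
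\end{proof}
\begin{proof}[Proof of Theorem \ref{T:Main}]
The implication (ii)$\Rightarrow$(iii) follows from the upper bound in Theorem \ref{T:Size}, and (iii)$\Rightarrow$(i) is immediate. Proposition \ref{P:Lower} gives (i)$\Rightarrow$(ii).
\end{proof}
The following result completes the proof of Theorem \ref{T:Size}.
\begin{proposition}\label{P:Jordan}
Let $q=\lfloor n/2\rfloor\geq1$ and $0<r<1$. Let $A=rT$, where $T=\sbm{0&0\\I_q&0}$, with a zero direct summand of size one added if $n$ is odd. If a unitary $N$-dilation $U$ of $A$ of dimension $k$ has the lifting property, then $k\geq q/(2\sqrt{1-r})$.
\end{proposition}
\begin{proof}
Let $X,Y:\bC^q\to\cK$ be the inclusions of the first two summands of $\cH$. Then $X^*Y=0$, $TX=Y$ and $TY=0$. Since $Y^*UX=rI$, the operator $D=UX-Y$ satisfies $\|D\|_2^2=2q(1-r)$.

Fix $\alpha\in\bD$, put $s=|\alpha|^2$, and let $V$ be a contractive lift of $B=\varphi_\alpha(T)$. We have $B(X-\overline\alpha Y)=Y-\alpha X$. Both $X-\overline\alpha Y$ and $Y-\alpha X$ are $\sqrt{1+s}$ times an isometry, so the contractivity of $V$ forces
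$$
V(X-\overline\alpha Y)=Y-\alpha X.
$$
Put $R=(I+\overline\alpha V)/(1-s)$. Then $R$ commutes with $U$ and $R(X-\overline\alpha Y)=X$. From $X^*VX=X^*BX=-\alpha I$ we obtain
$$
X^*RX=I\quad\text{and}\quad X^*RR^*X\leq\frac{1-2s+s}{(1-s)^2}I=\frac{1}{1-s}I.
$$
Apply $X^*(I-\overline\alpha U)^{-1}R$ to the identity $X-\overline\alpha Y=(I-\overline\alpha U)X+\overline\alpha D$. The result is
$$
X^*(I-\overline\alpha U)^{-1}X-I=\overline\alpha X^*R(I-\overline\alpha U)^{-1}D.
$$
Consequently,
$$
\Big\|\sum_{j\geq1}\overline\alpha^{\,j}X^*U^jX\Big\|_2^2\leq\frac{s}{1-s}\|(I-\overline\alpha U)^{-1}D\|_2^2,
$$
and averaging over $|\alpha|^2=s$ gives
$$
\sum_{j\geq1}s^j\|X^*U^jX\|_2^2\leq\frac{2qs(1-r)}{(1-s)^2}.
$$
Choose $s=1-q/k$, which lies in $[\frac12,1)$. By Lemma \ref{L:Atoms}, the left side is at least $qs/2$. Hence $(q/k)^2\leq4(1-r)$.
\end{proof}

\section{Rational inner functions and approximate lifting -- proof of Theorem \ref{T:Rate}}\label{S:Inner}
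It remains to prove the upper bound in Theorem \ref{T:Rate}. On $\cH_u$ we can take $U=A_u$ and $V=B_u$, at a cost of at most $n$ dimensions. We therefore assume in this section that $A$ has spectral radius less than one.

Let $D_A=(I-AA^*)^{1/2}$ and $\cE=\operatorname{Range}D_A$. Since $A^{*j}\to0$, the formula
$$
(\Pi h)(z)=D_A(I-zA^*)^{-1}h
$$
defines an isometry $\Pi:\cH\to H^2(\cE)$ with $\Pi^*M_z=A\Pi^*$. We call a bounded analytic function $\Phi:\bD\to\mathcal B(\cE)$ a {\em symbol} for $B$ if $\Pi^*M_\Phi=B\Pi^*$. Let $\chi$ be the characteristic polynomial of $A$. Because $\Pi^*M_\chi=\chi(A)\Pi^*=0$, adding to a symbol the product of $\chi$ and a bounded analytic function gives another symbol for the same $B$.

The next lemma is the construction of \cite[Theorem 3.1]{AM} and \cite[Theorem 3.1]{DS}, combined with Potapov's factorization. We include the argument because we need the bound on the number of factors.
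\begin{lemma}\label{L:Inner}
Every contraction $B$ commuting with $A$ has a symbol of the form
\begin{align}\label{Potapov}
\Psi=W\prod_{i=1}^{\nu}\big(I-P_i+\varphi_{\alpha_i}P_i\big),\qquad\nu\leq n,
\end{align}
where $W$ is a constant unitary, $\alpha_i\in\bD$, and the $P_i$ are orthogonal projections of rank one.
\end{lemma}
\begin{proof}
Let $D_B=(I-BB^*)^{1/2}$ and $\cF=\operatorname{Range}D_B$. The vectors $(D_Ah,D_BA^*h)$ and $(D_AB^*h,D_Bh)$ both have squared norm $\|h\|^2-\|A^*B^*h\|^2$. Hence there is a unitary $[G_{ij}]$ on $\cE\oplus\cF$ such that
$$
D_AB^*=G_{11}D_A+G_{12}D_BA^*\quad\text{and}\quad D_B=G_{21}D_A+G_{22}D_BA^*.
$$
Iterating the second equation and substituting in the first gives
$$
D_AB^*=G_{11}D_A+\sum_{j\geq1}G_{12}G_{22}^{j-1}G_{21}D_AA^{*j}.
$$
Multiply on the right by the powers of $A^*$ and compare Taylor coefficients. This shows that $M_\Psi^*\Pi=\Pi B^*$, where
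$$
\Psi(z)=G_{11}^*+zG_{21}^*(I-zG_{22}^*)^{-1}G_{12}^*.
$$
Being the transfer function of a unitary matrix with state space $\cF$, the function $\Psi$ is rational inner of McMillan degree at most $\dim\cF\leq n$. By Potapov's theorem \cite{Potapov}, a square rational inner function of McMillan degree $\nu$ is a product as in \eqref{Potapov}.
\end{proof}
The zeros $\alpha_i$ depend on $B$ and may be arbitrarily close to $\bT$. We therefore need a polynomial approximation of $\varphi_\alpha$ that is uniform in $\alpha$. The next lemma provides one, and it accounts for the exponent $3$ in the upper bound.
\begin{lemma}\label{L:Mobius}
For $0<\rho<1$ there is a constant $C_\rho$ with the following property. For all $\alpha\in\bD$ and $\ell\geq1$ there is a polynomial $p$ of degree at most $3\ell$ such that
$$
\max_{|z|=1}|p(z)|\leq1\quad\text{and}\quad\max_{|z|=\rho}|p(z)-\varphi_\alpha(z)|\leq C_\rho\ell^{-3}.
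$$
\end{lemma}
\begin{proof}
After a rotation we may assume that $0\leq\alpha<1$. Write $\varphi=\varphi_\alpha$ and $\delta=1-\alpha$. Consider first the Jackson mean
$$
p_1(z)=\int_\bT\varphi(z\overline u)F_\ell(u)\,d\sigma(u)=\sum_{j\geq0}f(j)\widehat\varphi(j)z^j.
$$
It has degree at most $2\ell-2$ and is bounded by one on $\bT$. Since $|\widehat\varphi(j)|\leq2\delta$ for $j\geq1$, part (1) of Lemma \ref{L:Jackson} gives
\begin{align}\label{ErrorOne}
\max_{|z|=\rho}|p_1-\varphi|\leq C'\delta\ell^{-2},\qquad C'=3\sum_{j\geq1}j^2\rho^j.
\end{align}

We claim that there is an absolute constant $c_0>0$ such that, if $\delta\ell\geq1$, then
\begin{align}\label{Room}
|p_1(z)|\leq1-\frac{c_0\delta^2}{\ell^2|1-\alpha z|^4}\quad\text{for}\quad z\in\bT.
\end{align}
Indeed, $\varphi$ is unimodular on $\bT$ and $F_\ell\,d\sigma$ is a probability measure, so
$$
1-|p_1(z)|^2=\frac12\iint|\varphi(z\overline u)-\varphi(z\overline v)|^2F_\ell(u)F_\ell(v)\,d\sigma(u)\,d\sigma(v).
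$$
Let $u$ and $v$ lie in the arc $\{e^{it}:|t|\leq1/\ell\}$. Since $|1-\alpha z|\geq\delta\geq1/\ell$, we have $|1-\alpha z\overline u|\leq2|1-\alpha z|$, and likewise for $v$. Thus
$$
|\varphi(z\overline u)-\varphi(z\overline v)|=\frac{(1-\alpha^2)|u-v|}{|1-\alpha z\overline u|\,|1-\alpha z\overline v|}\geq\frac{\delta|u-v|}{4|1-\alpha z|^2}.
$$
On this arc $F_\ell\geq\ell/4$, and the double integral of $|u-v|^2$ over the arc is at least an absolute constant times $\ell^{-4}$. As $1-|p_1|\geq(1-|p_1|^2)/2$, the claim follows.

For a second approximation, let $Q(w)=\big((1+w+\cdots+w^{\ell-1})/\ell\big)^3$ and
$$
p_2(z)=-\alpha+(1-\alpha^2)z\,\frac{1-Q(\alpha z)}{1-\alpha z}.
$$
This is a polynomial of degree at most $3\ell$, because $Q(1)=1$. Since $|Q(w)|\leq8/(\ell|1-w|)^3$ on $\bD$,
\begin{align}\label{ErrorTwo}
|p_2(z)-\varphi(z)|\leq\frac{16\delta}{\ell^3|1-\alpha z|^4}\quad\text{for}\quad|z|\leq1.
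\end{align}

Put $\gamma=\max\{1,16/c_0\}$. If $\delta\ell\leq\gamma$, take $p=p_1$; the required estimate is then \eqref{ErrorOne}. Otherwise, put $\theta=\gamma/(\delta\ell)\in(0,1)$ and take $p=\theta p_1+(1-\theta)p_2$. By \eqref{Room} and \eqref{ErrorTwo}, for $z\in\bT$,
$$
|p(z)|\leq1+\frac{(16-\gamma c_0)\delta}{\ell^3|1-\alpha z|^4}\leq1.
$$
By \eqref{ErrorOne} and \eqref{ErrorTwo}, on the circle $|z|=\rho$ we have
$$
|p-\varphi|\leq\big(C'\gamma+16(1-\rho)^{-4}\big)\ell^{-3}.\qedhere
$$
\end{proof}
\begin{proposition}\label{P:Symbol}
There is a constant $C=C(\chi)$ such that, for $\ell\geq n$, every contraction commuting with $A$ has a polynomial symbol $\Phi$ with
$$
\deg\Phi\leq3n\ell\quad\text{and}\quad\|\Phi\|_\infty\leq1+C\ell^{-3}.
$$
\end{proposition}
\begin{proof}
Fix $\rho<1$ larger than the spectral radius of $A$. For $g$ analytic on $\overline\bD$, let $I_\chi g$ be the polynomial of degree less than $n$ that agrees with $g$ at the zeros of $\chi$, counting multiplicity. Cauchy's estimates give $\|I_\chi g\|_\infty\leq C''\max_{|z|=\rho}|g|$, where $C''$ depends only on $\chi$ and $\rho$.

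Given $\alpha\in\bD$, take $p$ from Lemma \ref{L:Mobius} and put $\psi_\alpha=p+I_\chi(\varphi_\alpha-p)$. This polynomial has degree at most $3\ell$ and norm at most $1+C''C_\rho\ell^{-3}$, and $(\psi_\alpha-\varphi_\alpha)/\chi$ is analytic on $\overline\bD$. Replace each $\varphi_{\alpha_i}$ in \eqref{Potapov} by $\psi_{\alpha_i}$, and call the product $\Phi$. Then $(\Phi-\Psi)/\chi$ is analytic on $\overline\bD$, so $\Phi$ is a symbol for the same operator. Its degree is at most $3n\ell$, and its norm is at most $(1+C''C_\rho\ell^{-3})^n$.
\end{proof}
To pass from symbols to a dilation we use Carath\'eodory's convexity theorem, as in \cite{MS}. The bound on the degree is what makes the nodes independent of $B$.
\begin{proposition}\label{P:Quadrature}
Let $d\geq1$. Suppose that every contraction commuting with $A$ has a polynomial symbol of degree at most $d$ and norm at most $\lambda$. Then $A$ has a unitary $N$-dilation $U$ of dimension at most $2n(Nd+n+1)$ with $\lambda(U)\leq\lambda$.
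\end{proposition}
\begin{proof}
The polynomial $\Delta(z)=\det(I-zA^*)$ has no zero on $\overline\bD$. Consider the functions $t/|\Delta|^2$ on $\bT$, where $t$ is a trigonometric polynomial of degree at most $Nd+n$. The real-valued ones form a space of dimension $2(Nd+n)+1$. By Carath\'eodory's theorem, there are $m\leq2(Nd+n+1)$ points $\zeta_j\in\bT$ and weights $w_j>0$ such that
$$
\int_\bT g\,d\sigma=\sum_{j=1}^mw_jg(\zeta_j)
$$
for all these functions $g$. On $\cK=\cE^m$, define $U=\bigoplus_j\zeta_jI$, and let $Jh=(\sqrt{w_j}\,(\Pi h)(\zeta_j))_{j=1}^m$.

Given $B$ with a symbol $\Phi$ as in the statement, put $V=\bigoplus_j\Phi(\zeta_j)$. Then $V$ commutes with $U$ and $\|V\|\leq\lambda$. For $h\in\cH$, the function $\Delta\cdot\Pi h$ is a polynomial of degree less than $n$. Hence the quadrature rule applies to $\langle z^a\Phi(z)^b(\Pi h)(z),(\Pi h')(z)\rangle$ whenever $a+b\leq N$, and it gives
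$$
\langle U^aV^bJh,Jh'\rangle=\langle M_z^aM_\Phi^b\Pi h,\Pi h'\rangle=\langle A^aB^bh,h'\rangle.
$$
The case $a=b=0$ shows that $J$ is an isometry. After identifying $\cH$ with $J\cH$, we see that $U$ is a unitary $N$-dilation of $A$ and that $V$ is a lift of $B$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{T:Rate}]
The lower bound is Proposition \ref{P:Lower}. For the upper bound, apply Propositions \ref{P:Symbol} and \ref{P:Quadrature} to $A_0$ and restore the unitary part. For every $\ell\geq n$ we obtain a dilation of dimension at most $C_1\ell$ and lifting constant at most $1+C\ell^{-3}$, where $C_1$ depends only on $n$ and $N$. Take $\ell=\lfloor k/C_1\rfloor$.
\end{proof}
These arguments also give the exact order of the loss in Nevanlinna--Pick interpolation when the solution is required to be a polynomial.
\begin{corollary}
Fix distinct points $z_1,\dots,z_n\in\bD$, with $n\geq2$. For $d\geq n$, let $\epsilon_d$ be the least number such that every analytic $g:\bD\to\overline\bD$ agrees at these points with a polynomial of degree at most $d$ and supremum norm at most $1+\epsilon_d$. Then $\epsilon_d$ lies between two positive multiples of $d^{-3}$.
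\end{corollary}
\begin{proof}
Let $A$ be the compression of $M_z$ to the span of the Szeg\"o kernels at $z_1,\dots,z_n$. Its eigenvalues are these points, and $I-AA^*$ has rank one. Thus $\dim\cE=1$, and $\|A\|=1$ because $n\geq2$. The contraction $g(A)$ has the symbol $g$, and its polynomial symbols are exactly the polynomials that agree with $g$ at the nodes. Proposition \ref{P:Symbol} therefore gives the upper bound. By Lemma \ref{L:Inner}, every contraction commuting with $A$ is of the form $g(A)$. Proposition \ref{P:Quadrature} with $N=1$ now yields a dilation of dimension at most $2n(d+n+1)$ and lifting constant at most $1+\epsilon_d$. The lower bound follows from Proposition \ref{P:Lower}.
\end{proof}

\section{Examples}\label{S:Examples}
We close with three examples. The first is the matrix considered by McCarthy and Shalit.
\begin{example}
Let $A=\sbm{1/2&1/2\\0&0}$. It is observed in \cite[Section 2.3]{MS} that the contraction $\sqrt2A$ has no contractive lift to a particular $1$-dilation of $A$ of dimension four. Here $r=\|A\|=1/\sqrt2$, and
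$$
\kappa(e^{it})=\Big(\frac1{\sqrt2}+\cos t\Big)^2=1+\sqrt2\cos t+\frac12\cos2t
$$
satisfies \eqref{Moments} for $N=1$. Proposition \ref{P:Strict} with $m=4$ gives a $1$-dilation of dimension $16$, with eigenvalues $\pm1$ and $\pm i$, to which every contraction commuting with $A$ lifts as a unitary.
\end{example}
In the next example, dilations of the smallest dimension cannot be used.
\begin{example}
Let $A=\sbm{0&0\\r&0}$ with $0<r\leq1$. For $r<1$, the least dimension of a unitary $N$-dilation is $2N+2$ \cite[Section 2]{LS}. By Proposition \ref{P:Jordan}, no dilation of this dimension has the lifting property once $1-r<1/(16(N+1)^2)$. For fixed $N$, the least dimension of a dilation with the lifting property is of exact order $(1-r)^{-1/2}$. For $r=1$ there is no such dilation, and $\Lambda_k(A,N)-1$ is of exact order $k^{-3}$.
\end{example}
Finally, the lower bound in Theorem \ref{T:Size} does not hold for every matrix of norm $r$.
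\begin{example}
Let $A=\bigoplus_i\mu_iI_{n_i}$ be a normal contraction, with the $\mu_i$ distinct. Let $U_i$ be a unitary $N$-dilation of the scalar $\mu_i$ on $\bC^{N+1}$, and put $U=\bigoplus_iU_i\otimes I_{n_i}$. A contraction commuting with $A$ has the form $\bigoplus_iB_i$, and $\bigoplus_iI_{N+1}\otimes B_i$ is a contractive lift of it. Thus $U$ has the lifting property in dimension $n(N+1)$, however close the eigenvalues are to the circle.
\end{example}

\end{document}
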